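\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\FGr}{FGr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ks}{K_{\mathrm{sep}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{A short proof of the classification of Faltings's strict modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $O$ be a complete discrete valuation ring of characteristic $p$.
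Abrashkin classified Faltings's finite flat strict modules over $O$ by means
of their primitive elements. We give a short proof of his theorem, based on
counting primitive elements in the generic fibre and reducing them to the
special fibre. It needs no d\'evissage, Cartier duality, Verschiebung or
structure theory of finite group schemes.
\end{abstract}

\maketitle

\section{Introduction}

We fix a complete discrete valuation ring $O$ of characteristic $p>0$, with
fraction field $K$ and residue field $k$, and a separable closure $\Ks$ of $K$.
We also fix a subring $O_0=\Fq[[\pi_0]]\subset O$, where $q=p^r$ and $\pi_0$ is
a nonzero element of the maximal ideal. Apart from powers of $\mathbb G_a$, all
group schemes over $O$ are commutative, finite and flat.

Drinfeld \cite{Dr} attached an $\Fq$-module scheme $G[M]$ to any free module $M$
of finite rank with a $q$-semilinear endomorphism $\Phi$. Its equations are
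$m^q=\Phi m$, $m\in M$. Not every $\Fq$-module scheme is of this form.
Abrashkin \cite[Theorem~1]{Ab1} proved that, among the $\Fq$-module schemes over
$O$ with \'etale generic fibre, one obtains exactly those whose action is strict
in the sense of Faltings \cite{Fa}. From this he derived his main result
\cite[Theorem~2]{Ab1}, the classification of all strict $O_0$-modules killed by
a power of $\pi_0$.

Two routes to this classification are known. The proof in \cite{Ab1} is an
induction on the order of the group scheme. The later version \cite{Ab2}, which
allows an arbitrary base ring, goes through the theory of group schemes with
zero Verschiebung; see also Hartl--Singh \cite{HS} and Poguntke \cite{Po}.
Another description of the image of Drinfeld's functor was given by Taguchi
\cite{Ta}.

Our argument can be outlined as follows. Suppose $G=\Spec A$ is a strict
$\Fq$-module of order $p^d$ with \'etale generic fibre. The primitive elements
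of $A$ form a direct summand $P$, and the generic fibre shows that $P$ has rank
$d$. In any Hopf algebra over $k$, the monomials with exponents $<p$ in $d$
independent primitive elements are independent. There are $p^d$ of them, so they
give a basis of $A$. This yields equations for $G$, and from them one reads off
the cotangent space $\omega_G$. Since $\Fq$ acts on $\omega_G$ by scalars, the
$\Fq$-linear primitive elements already generate $A$.

In n.1 we recall the definition of strict modules and show that, for algebras
given by equations of the above kind, strictness is just a condition on
$\omega_G$. In n.2 we classify strict $\Fq$-modules, and in n.3 strict
$O_0$-modules. Both theorems of \cite{Ab1} are proved in full, and the assumption
made there that $k$ is perfect is not needed. The extension to arbitrary base
rings in \cite{Ab2} is not treated here. No result of the papers cited is used in
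the proofs; the ideas taken from them are listed in n.3.3.

\section{Strict modules and their cotangent spaces}

\subsection{Deformations}

The definitions in this section are those of \cite[n.1]{Ab1}. Let $A$ be a
finite flat augmented $O$-algebra with augmentation ideal $I_A$, and set
$\omega_A=I_A/I_A^2$. The ring $A$ is a product of local rings. Denote by
$A^{\loc}$ the factor through which the augmentation passes. It is the
$I_A$-adic completion of $A$, and $\omega_{A^{\loc}}=\omega_A$.

A \emph{deformation} $\cA=(A,A^\flat)$ of $A$ is obtained from a presentation of
augmented algebras $A^{\loc}=O[X_1,\dots,X_n]/I$, where
$I\subset I_0=(X_1,\dots,X_n)$, by setting
\[
A^\flat=O[X_1,\dots,X_n]/II_0 .
\]
Let $J_{\cA}=I_0/II_0$ be the augmentation ideal of $A^\flat$, let
$N_{\cA}=I/II_0$ be the kernel of $A^\flat\to A^{\loc}$, and let
$t^*_{\cA}=J_{\cA}/J_{\cA}^2=I_0/I_0^2$. Then $N_{\cA}J_{\cA}=0$, and there is
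an exact sequence
\[
N_{\cA}\longrightarrow t^*_{\cA}\longrightarrow\omega_A\longrightarrow 0 .
\]

A morphism $\cA\to\cB$ consists of a morphism of augmented algebras $f:A\to B$
and a \emph{lift} of $f$, i.e.\ an $O$-algebra morphism
$f^\flat:A^\flat\to B^\flat$ inducing $f^{\loc}:A^{\loc}\to B^{\loc}$. To give a
lift is to choose arbitrary preimages in $J_{\cB}$ of the elements
$f^{\loc}(X_i)$. Indeed, any such choice sends $II_0$ into $N_{\cB}J_{\cB}=0$.
In particular, lifts always exist.

The coproduct $\cA\otimes\cB$ is the deformation of $A\otimes B$ given by the
tensor product of the two presentations. We have
$t^*_{\cA\otimes\cB}=t^*_{\cA}\oplus t^*_{\cB}$ and
$\omega_{A\otimes B}=\omega_A\oplus\omega_B$.

\subsection{Nondegenerate algebras}

Call $B$ \emph{nondegenerate} if it is isomorphic, as an augmented algebra, to
$O[X_1,\dots,X_n]/(\psi_1,\dots,\psi_n)$, where the $\psi_i\in I_0$ have
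linearly independent linear parts. Tensor products preserve this property.

\begin{lemma}\label{lem:lift}
Let $\cB$ be any deformation of a nondegenerate algebra $B$.

{\rm a)} The map $N_{\cB}\to t^*_{\cB}$ is injective.

{\rm b)} For any deformation $\cA$, the morphisms $\cA\to\cB$ correspond
bijectively to the pairs $(f,\tau)$, where $f:A\to B$ is a morphism of augmented
algebras, $\tau:t^*_{\cA}\to t^*_{\cB}$ is $O$-linear, and $f$ and $\tau$ induce
the same map $\omega_A\to\omega_B$.
\end{lemma}

\begin{proof}
a) First consider the deformation $\cB_0$ given by the variables $X_i$ in the
definition of nondegeneracy, with $I=\Ker(O[X_1,\dots,X_n]\to B^{\loc})$. The
kernel of $B\to B^{\loc}$ is generated by an idempotent lying in $I_B$, so
$I=(\psi_1,\dots,\psi_n)+II_0$. Thus the $\psi_i$ span the $O$-module
$N_{\cB_0}$. Their images in $t^*_{\cB_0}$ are independent, and therefore
$N_{\cB_0}\cap J_{\cB_0}^2=0$.

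For an arbitrary $\cB$, choose lifts $u:B^\flat\to B_0^\flat$ and
$v:B_0^\flat\to B^\flat$ of the identity. We have $v(u(x))-x\in N_{\cB}$ for
$x\in J_{\cB}$, and $N_{\cB}J_{\cB}=0$. Hence $v(u(x))=x$ for $x\in J_{\cB}^2$.
If $x\in N_{\cB}\cap J_{\cB}^2$, then $u(x)\in N_{\cB_0}\cap J_{\cB_0}^2=0$, so
$x=0$.

b) Fix $f$, and let $X$ run through the variables in the presentation of $\cA$.
A lift of $f$ is a choice, for each $X$, of a preimage of $f^{\loc}(X)$ in
$J_{\cB}$. A map $\tau$ is a choice, for each $X$, of a preimage in $t^*_{\cB}$
of the class of $f^{\loc}(X)$ in $\omega_B$. By a), both sets of preimages are
principal homogeneous spaces under $N_{\cB}$, so the projection
$J_{\cB}\to t^*_{\cB}$ identifies them.
\end{proof}

\subsection{Strict and scalar actions}

Let $R$ be a subring of $O$. A \emph{strict $R$-module} is an $R$-module object
$\Spec\cA$ in the category opposite to that of deformations, such that every
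$o\in R$ acts on $t^*_{\cA}$ and on $N_{\cA}$ as multiplication by $o$. It has
an underlying $R$-module scheme $G=\Spec A$. We write $A=A(G)$ and
$\omega_G=\omega_A$, and denote by $\Delta$ the comultiplication and by $[o]$
the action of $o$ on $A$.

Morphisms of strict modules are morphisms of $R$-module objects. As in
\cite[n.1.3]{Ab1}, two of them are identified if they agree on the underlying
group schemes. This identification is understood in the classification theorems,
since primitive elements do not see the choice of a lift.

\begin{definition}
An $R$-module scheme $G$ is \emph{scalar} if every $o\in R$ acts on $\omega_G$
as multiplication by $o$.
\end{definition}

Since $\omega_G$ is a quotient of $t^*_{\cA}$, the scheme underlying a strict
module is scalar. For nondegenerate algebras the converse holds.

\begin{proposition}\label{prop:strict}
{\rm a)} If $G$ is a scalar $R$-module scheme and $A(G)$ is nondegenerate, then
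every deformation $\cA$ of $A(G)$ has a unique structure of strict $R$-module
inducing the given structure on $G$.

{\rm b)} If two strict $R$-modules have nondegenerate algebras, then every
morphism of their underlying $R$-module schemes comes from a morphism of strict
modules.
\end{proposition}

\begin{proof}
a) Lemma \ref{lem:lift}b) applies to all tensor powers of $\cA$. So lifting the
structure maps of $G$ to $\cA$ amounts to lifting them from $\omega_G$ to
$t^*_{\cA}$, and the axioms can be checked separately on $A(G)$ and on
$t^*_{\cA}$.

On both $\omega_G$ and $t^*_{\cA}$ the counit is zero, so the group axioms force
the comultiplication to be $x\mapsto(x,x)$ and the coinversion to be
$x\mapsto-x$. Strictness forces $o\in R$ to act on $t^*_{\cA}$ by
$x\mapsto ox$. These maps on $t^*_{\cA}$ satisfy the axioms of an $R$-module
object, and they lift the maps on $\omega_G$ because $G$ is scalar. Finally, $o$
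acts as multiplication by $o$ on $N_{\cA}$, because $N_{\cA}$ embeds into
$t^*_{\cA}$.

b) Take any lift of the morphism. Its component $\tau$ is $O$-linear, so it
commutes with the maps just listed. By Lemma \ref{lem:lift}b), the lift is a
morphism of $R$-module objects.
\end{proof}

\section{The case of strict $\Fq$-action}

Denote by $\FGr'(\Fq)_O$ the category of strict $\Fq$-modules with \'etale
generic fibre.

\subsection{The functors $\Gr$ and $L$}

Let $\sigma$ be the $q$-th power map of $O$. Consider a free $O$-module $M$ of
finite rank $n$ with a linear map
$\Phi:M_\sigma=M\otimes_{O,\sigma}O\to M$, and write $\Phi m$ for
$\Phi(m\otimes1)$. The pairs $(M,\Phi)$ such that $\Phi\otimes K$ is bijective,
with the linear maps commuting with $\Phi$, form the category $\Mod_{O,\sigma}$.

For any pair $(M,\Phi)$, set
\[
A[M]=\Sym_OM/(m^q-\Phi m\mid m\in M),\qquad G[M]=\Spec A[M].
\]
If $X_1,\dots,X_n$ is a basis of $M$ and $\Phi X_i=\sum_jc_{ij}X_j$, then $A[M]$
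is defined by the equations $\psi_i=X_i^q-\sum_jc_{ij}X_j$. So $G[M]$ is an
$\Fq$-submodule scheme of $\mathbb G_a^n$. We need two properties of it.

\smallskip
(i) \emph{The monomials $X^a=X_1^{a_1}\cdots X_n^{a_n}$ with $0\le a_i<q$ form a
basis of $A[M]$. Thus $A[M]$ has rank $q^n$ and contains $M$ as a direct
summand.} Indeed, $X^a\psi^b$ equals $X^{a+qb}$ plus terms of lower degree. So
these products form a basis of the polynomial ring, and those with $b\ne0$ span
the ideal $(\psi_1,\dots,\psi_n)$.

\smallskip
(ii) \emph{The inclusion $M\subset A[M]$ induces an isomorphism
$M/\Phi(M_\sigma)\simeq\omega_{G[M]}$.} This is seen by taking the linear parts
of the $\psi_i$.

\smallskip
Suppose $M\in\Mod_{O,\sigma}$, i.e.\ $\det(c_{ij})\ne0$. Then $A[M]$ is
nondegenerate, $G[M]\otimes K$ is \'etale by the Jacobian criterion, and $G[M]$
is scalar by (ii). By Proposition \ref{prop:strict}, $M\mapsto G[M]$ defines a
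contravariant functor $\Gr:\Mod_{O,\sigma}\to\FGr'(\Fq)_O$.

In the other direction, put $\delta x=\Delta x-x\otimes1-1\otimes x$, and call
$x$ \emph{primitive} if $\delta x=0$. For an $\Fq$-module scheme $G$, set
\[
L(G)=\{x\in A(G)\mid \delta x=0,\ [\alpha]x=\alpha x\text{ for all }\alpha\in\Fq\},
\qquad \Phi x=x^q .
\]

\begin{theorem}[Abrashkin]\label{thm:1}
The functors $\Gr$ and $L$ are mutually quasi-inverse antiequivalences between
$\Mod_{O,\sigma}$ and $\FGr'(\Fq)_O$.
\end{theorem}

The proof occupies nn.2.2--2.4.

\subsection{Monomials in primitive elements}

We start with a classical fact, cf.\ \cite{MM}.

\begin{lemma}\label{lem:mon}
Let $x_1,\dots,x_d$ be linearly independent primitive elements of a commutative
Hopf algebra over $k$. Then the monomials $x^a$ with $0\le a_i<p$ are linearly
independent.
\end{lemma}

\begin{proof}
We show by induction on $s$ that those of degree $|a|\le s$ are independent. For
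$s=1$ this holds because the counit kills all $x_i$. Suppose $s\ge2$ and
$\sum_{|a|\le s}\lambda_ax^a=0$. The counit gives $\lambda_0=0$, and applying
$\delta$ gives
\[
\sum_a\ \sum_{\substack{b+b'=a\\ b,\,b'\ne0}}
\lambda_a\binom{a_1}{b_1}\cdots\binom{a_d}{b_d}\,x^b\otimes x^{b'}=0 .
\]
Each pair $(b,b')$ occurs at most once and has $|b|,|b'|<s$, so the tensors
$x^b\otimes x^{b'}$ are independent. The binomial coefficients are nonzero in
$k$, because $a_i<p$. Hence $\lambda_a=0$ for $|a|\ge2$, and we are back in the
case $s=1$.
\end{proof}

For a submodule $Q$ of an $O$-algebra, denote by $Q^{[p]}$ the $O$-span of the
elements $x^p$, $x\in Q$.

\begin{proposition}\label{prop:prim}
Suppose $G=\Spec A$ is killed by $p$ and has \'etale generic fibre. Then the
module $P$ of primitive elements generates the $O$-algebra $A$, and the
inclusion $P\subset I_A$ induces an isomorphism $P/P^{[p]}\simeq\omega_G$.
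\end{proposition}

\begin{proof}
Let $H=G(\Ks)\simeq\mathbb F_p^d$. Then $A\otimes\Ks=\Map(H,\Ks)$, and $A$ has
rank $p^d$. The module $P$ is the kernel of the $O$-linear map
$\delta:A\to A\otimes A$. Therefore $A/P$ is torsion free, and $P$ is a direct
summand of $A$. Since $\Ks$ is flat over $O$, the space $P\otimes\Ks$ consists
of all additive functions $H\to\Ks$. So $P$ has rank $d$.

A basis $x_1,\dots,x_d$ of $P$ thus reduces to $d$ independent primitive
elements of $A\otimes k$. By Lemma \ref{lem:mon}, the $p^d$ monomials $x^a$ with
$0\le a_i<p$ form a basis of $A\otimes k$. By Nakayama's lemma they form a basis
of $A$.

Each $x_i^p$ is primitive, say $x_i^p=\sum_jc_{ij}x_j$. We obtain a surjection
\[
O[X_1,\dots,X_d]\big/\bigl(X_i^p-\textstyle\sum_jc_{ij}X_j\bigr)_{1\le i\le d}
\longrightarrow A .
\]
Its source is spanned by the $X^a$ with $0\le a_i<p$, so it is an isomorphism.
Taking linear parts of the equations gives $\omega_G=P/P^{[p]}$.
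\end{proof}

\subsection{Scalar $\Fq$-module schemes}

We now take the $\Fq$-action into account.

\begin{proposition}\label{prop:main}
Suppose $G$ is a scalar $\Fq$-module scheme with \'etale generic fibre, and let
$n=\dim_{\Fq}G(\Ks)$. Then $L(G)$ is an object of $\Mod_{O,\sigma}$ of rank $n$,
and the natural morphism of $\Fq$-module schemes $G\to G[L(G)]$ is an
isomorphism. In particular, $A(G)$ is nondegenerate.
\end{proposition}

\begin{proof}
Keep the notation $A$, $P$, $H$, and write $L=L(G)$. Since
$P=\Hom(G,\mathbb G_a)$, the map $\alpha\mapsto[\alpha]$ is a ring homomorphism
$\Fq\to\End_OP$. So $P$ is a module over
$\Fq\otimes_{\mathbb F_p}O\simeq O^r$, and
\[
P=\bigoplus_{i\in\mathbb Z/r}P_i,\qquad
P_i=\{x\in P\mid[\alpha]x=\alpha^{p^i}x\text{ for all }\alpha\in\Fq\}.
\]
Here $P_0=L$ and $P_{i-1}^{[p]}\subset P_i$. By Proposition \ref{prop:prim},
\[
\omega_G=\bigoplus_{i\in\mathbb Z/r}P_i/P_{i-1}^{[p]} .
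\]
As $G$ is scalar, the $i$-th summand is killed by all $\alpha^{p^i}-\alpha$,
$\alpha\in\Fq$. For $0<i<r$ one of these elements is nonzero, hence a unit, and
so $P_i=P_{i-1}^{[p]}$. Therefore the subalgebra generated by $L$ contains $P$,
and by Proposition \ref{prop:prim} it equals $A$.

By flat base change $L\otimes\Ks=\Hom_{\Fq}(H,\Ks)$, so $L$ has rank $n$. By
(i), the natural map $A[L]\to A$ is a surjection between free modules of rank
$q^n$, and hence an isomorphism. It respects $\Delta$ and the $\Fq$-action
because it does so on $L$. Finally, by (ii) the cokernel of $\Phi$ is
$\omega_G$. This is a torsion module because $G\otimes K$ is \'etale, so
$L\in\Mod_{O,\sigma}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

By Propositions \ref{prop:strict} and \ref{prop:main}, forgetting the
deformation is an equivalence of $\FGr'(\Fq)_O$ with the category of scalar
$\Fq$-module schemes with \'etale generic fibre. On this category Proposition
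\ref{prop:main} gives a natural isomorphism $G\simeq G[L(G)]$.

For $M\in\Mod_{O,\sigma}$ there is a natural inclusion $M\subset L(G[M])$
compatible with $\Phi$. The two modules have the same rank by (i) and
Proposition \ref{prop:main}, and $M$ is a direct summand of $A[M]$. So
$M=L(G[M])$. \qed

\section{The case of strict $O_0$-action}

\subsection{The two categories}

Let $\FGr'(O_0)_O$ be the category of strict $O_0$-modules whose underlying
group scheme is killed by a power of $\pi_0$. Let $\Mod'(O_0)_O$ be the category
of objects $M\in\Mod_{O,\sigma}$ with a nilpotent endomorphism $[\pi_0]$ in
$\Mod_{O,\sigma}$ such that
\begin{equation}\label{eq:c}
([\pi_0]-\pi_0)M\subset\Phi(M_\sigma).
\end{equation}
Its morphisms are the linear maps commuting with $\Phi$ and $[\pi_0]$.

\begin{theorem}[Abrashkin]\label{thm:2}
The categories $\FGr'(O_0)_O$ and $\Mod'(O_0)_O$ are antiequivalent via
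$G\mapsto L(G)$, with quasi-inverse $M\mapsto G[M]$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:2}}

Let $G$ be a scalar $O_0$-module scheme killed by $\pi_0^N$. Then
$\pi_0^N\omega_G=0$. So the finite group scheme $G\otimes K$ has zero cotangent
space, i.e.\ it is \'etale. By Proposition \ref{prop:main}, $G=G[M]$ as an
$\Fq$-module scheme, where $M=L(G)$, and $A(G)$ is nondegenerate. Proposition
\ref{prop:strict} therefore identifies $\FGr'(O_0)_O$ with the category of
scalar $O_0$-module schemes killed by a power of $\pi_0$.

Now let $M\in\Mod_{O,\sigma}$. We have $O_0/(\pi_0^N)=\Fq[\pi_0]/(\pi_0^N)$. So
extending the $\Fq$-action on $G[M]$ to an $O_0$-action killed by $\pi_0^N$
means giving an $\Fq$-linear endomorphism of $G[M]$ whose $N$-th power is zero.
By n.2.4, this is the same as an endomorphism $[\pi_0]$ of $M$ with
$[\pi_0]^N=0$. Likewise, $O_0$-linear morphisms of schemes correspond to
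morphisms of modules commuting with $[\pi_0]$.

It remains to see when the action is scalar. By (ii), condition \eqref{eq:c}
says that $[\pi_0]$ acts on $\omega_{G[M]}$ as multiplication by $\pi_0$. This
is clearly necessary. If it holds, then the given action and the scalar action
of $O_0$ on $\omega_{G[M]}$ both factor through $\Fq[\pi_0]/(\pi_0^N)$ and agree
on $\Fq$ and on $\pi_0$. Hence they coincide. \qed

\begin{remark}
The proofs show that, for $R=\Fq$ or $R=O_0$ and in the setting of the two
theorems, an $R$-action is strict as soon as it is scalar on $\omega_G$. The
\'etale generic fibre is essential in Proposition \ref{prop:main}. For $q>p$ the
$\Fq$-module scheme $\alpha_p\subset\mathbb G_a$ is scalar, but its order is not
a power of $q$.
\end{remark}

\subsection{Relation to earlier proofs}

\subsubsection{}
For schemes of order $q$, Proposition \ref{prop:main} is
\cite[Proposition~2]{Ab1}. To pass to strict modules of higher order, \cite{Ab1}
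extends the base, splits the connected--\'etale sequence, uses the strictness of
quotients, finds a generator of a torsor under a subgroup of order $q$, and makes
it primitive by a lemma on Hochschild cohomology. All these steps are replaced
here by the rank count in Proposition \ref{prop:prim} and the decomposition of
$\omega_G$ in n.2.3. The comparison of coefficients in Lemma \ref{lem:mon} also
occurs in \cite[Lemma~1]{Ab1}, where it is applied to algebras already known to
be of the form $A[M]$.

\subsubsection{}
The closest earlier arguments are those of \cite{Ab2} and \cite{Po}. The idea of
decomposing $P$ into the summands $P_i$ and comparing them by $p$-th powers comes
from there; it is the ``balanced'' condition of \cite{Po}, which was inspired by
\cite{Ra}. The statement of Proposition \ref{prop:prim} is also known. It follows
from the classification of group schemes with zero Verschiebung, cf.\
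\cite[\S2]{dJ} and \cite[\S3]{Po}, and for Hopf orders cf.\ \cite{Ko}. That
classification rests on Cartier duality and the structure of group schemes of
height one. The simplification made here is that the generic fibre supplies the
rank of $P$ directly, after which Lemma \ref{lem:mon} suffices. For the same
reason, the action on $N_{\cA}$ plays no role in Proposition \ref{prop:main}.

\subsubsection{}
That an \'etale generic fibre makes the additional structure unique is a familiar
principle, cf.\ the $v$-module structures of \cite{Ta}. In \cite[n.3.2]{Ab1} it
appears as a matrix identity, which deduces strictness on $N_{\cA}$ from
strictness on $t^*_{\cA}$. Proposition \ref{prop:strict} is a form of this
principle which covers both rings of operators, all deformations and all
morphisms at once.

\end{document}
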